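# Short proofs of the Geffert–Yakaryılmaz separations for promise problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geffert and Yakaryılmaz showed that, on promise problems, unary alternation and Las Vegas randomness each save exponentially many states. They also showed that bounded-error randomness saves unboundedly many states and solves problems that no deterministic automaton solves. We give short, self-contained proofs of all these results. Three identities between periodic sets give an alternating automaton with $6k$ states in place of $11k-14$. A single timer gives the Las Vegas gap with the correct exponent. One fixed three-state automaton gives the bounded-error separation for every error bound.

## 1. The theorem and earlier work

A *promise problem* is a pair of disjoint languages, the yes-instances and the no-instances. An automaton *solves* it if it accepts the former and rejects the latter.

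We use the models of [1]. The prefixes 1 and 2 mean one-way and two-way. DFA, NFA, AFA and PFA mean deterministic, nondeterministic, alternating and probabilistic finite automaton.

- Every automaton has one initial state. Our one-way automata read a letter at every step. A DFA may have undefined transitions.
- A two-way automaton works between endmarkers, starts on the left one, and accepts by halting in an accepting state.
- Each state of an AFA is either existential or universal. General Boolean transition formulas are not allowed.
- A PFA has *error* $\varepsilon$ if it answers every instance correctly with probability at least $1-\varepsilon$.
- A *Las Vegas* PFA may answer "don't know", but never answers an instance wrongly. It has *success probability* $\sigma>0$ if it answers every instance with probability at least $\sigma$.

The abstract of [1] announces several separations. We take their conjunction as the main theorem and prove it in the following stronger form.

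**Theorem.** Fix $0<\varepsilon<1/2$.

**(A) Alternation.** For $k\ge1$, let $\mathrm{EvenOdd}(k)$ have the yes-instances $a^{m2^k}$ with $m$ even and the no-instances $a^{m2^k}$ with $m$ odd. The smallest 1DFA, 1NFA, 2DFA or 2NFA solving it has exactly $2^{k+1}$ states. A 1AFA with at most $6k$ states recognizes its set of yes-instances. Conversely, every unary $s$-state 1AFA has an equivalent 1DFA with at most $2^s$ states.

**(B) Las Vegas.** For $n\ge2$, some promise problem over three letters is solved by a Las Vegas 1PFA with $n+3$ states and success probability $1-\varepsilon$, while every 1DFA solving it has at least $\binom n{\lfloor n/2\rfloor}$ states. Conversely, every problem solved by an $s$-state Las Vegas 1PFA is solved by a 1DFA with at most $2^s$ states.

**(C) Bounded error, succinctness.** For $0<p<1$, let $\mathrm{UP}(p)$ have the yes-instances $a^j$ with $p^j\ge1-\varepsilon$ and the no-instances $a^j$ with $p^j\le\varepsilon$. A two-state 1PFA solves it with error $\varepsilon$. The smallest 1DFA, 1NFA, 2DFA or 2NFA solving it has exactly $A_p+1$ states, where $A_p=\lfloor\log_p(1-\varepsilon)\rfloor$. The size of the smallest 2AFA solving it tends to infinity as $p\to1$.

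**(D) Bounded error, power.** A three-state 1PFA over two letters, independent of $\varepsilon$, solves with error $\varepsilon$ a promise problem that no 1DFA solves.

### What was known and what is new

The best earlier bounds and the simplest earlier proofs that I know for these statements are those of [1]. The later papers [2, 3] extend the subject in other directions. Result numbers below refer to the arXiv text of [1].

| Part | In [1] | Here |
|---|---|---|
| (A) | $11k-14$ states for $k\ge3$. A counter with empty moves and seven transition schemes is verified, padded with delay states, and rescaled (4.2, 4.3). | $6k$ states, from three set identities. No empty moves arise. |
| (B) | $4n+3$ states against $2^n$, using position-dependent probabilities and two checking routines (5.1–5.3). | $n+3$ states against $\binom n{\lfloor n/2\rfloor}$, using one coin and one timer. |
| (C) | A second pumping argument, and a simulation theorem for 2AFAs (6.1, 6.2). | The same lemma as in (A), and a finiteness argument. |
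| (D) | A constant number of states. An equality tester and its error analysis are imported from [4], then amplified (6.3). | Three states, and the fixed point of one affine map. |

Since $6k\le11k-14$ for $k\ge3$, part (A) contains the original bound throughout its range. Taking $n=2m$ in (B) gives $2m+3$ states against at least $2^m$, which contains the original gap. Parts (A) and (C) concern the same problems as [1], while (B) and (D) use new witnesses. Part (B) also corrects an upper bound stated in [1]; see Section 4.

### Credit for ideas

Describing alternating automata by language equations is standard [5, 6]. So are pipelined counters and the device of storing each signal together with its complement. For succinct counting by automata, see also [7]. AND/OR networks with cycles longer than $c^N$, for any $c<2$, are constructed in [8] by a much longer argument that does not prescribe the period.

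Lemma 2 is the classical pumping argument of [9, 10], also used in [1]. The block-by-block pigeonhole argument in (B) follows [1].

Comparing two exponentially small probabilities by repetition, as in (D), goes back to Freivalds [11] and also appears in [12]. Separating the high- and low-probability words of a PFA by a regular language is studied in [13]. I recall a related non-approximability example, attributed to Kesten, in Paz's book [14]. I have not compared it with the automaton below, and I claim no priority for the phenomenon.

The proof of the theorem uses no cited result.

## 2. Proof of (A)

### The alternating automaton

**Lemma 1.** Let $\mathcal F$ be a finite family of subsets of $\mathbb Z$. Suppose each $X\in\mathcal F$ equals $1+(Y\cup Y')$ or $1+(Y\cap Y')$ for some $Y,Y'\in\mathcal F$, not necessarily distinct. Then for every $X\in\mathcal F$ and $c\in\mathbb Z$, a 1AFA with $|\mathcal F|$ states recognizes $\{a^n:n+c\in X\}$.

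*Proof.* Take $\mathcal F$ as the state set and fix one equation for each state. On reading $a$, state $X$ branches to $Y$ and $Y'$, existentially for a union and universally for an intersection. Make $X$ accepting if and only if $c\in X$. By induction on $n$, the word $a^n$ is accepted from $X$ if and only if $n+c\in X$. ∎

For $i\ge1$ put
$$P_i=i+2^i\mathbb Z,\qquad B_i=i+\{2,4,6,\dots,2^i\}+2^{i+1}\mathbb Z .$$
We claim the following, where the first equation defines $D_i$:
$$D_i=1+(B_i\setminus P_i),\qquad P_{i+1}=1+(P_i\setminus B_i),\qquad B_i=1+(P_{i+1}\cup D_i).\tag{1}$$

To check this, subtract $i$ from every set and work modulo $2^{i+1}$. Then $P_i$ becomes $\{0,2^i\}$ and $B_i$ becomes $\{2,4,\dots,2^i\}$. So $1+(P_i\setminus B_i)$ becomes $\{1\}$, as does $P_{i+1}$. Also $D_i$ becomes $\{3,5,\dots,2^i-1\}$. Hence $P_{i+1}\cup D_i$ becomes $\{1,3,\dots,2^i-1\}$, which gives the third equation.

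Note that $D_1=\emptyset$, so $B_1=1+P_2$. Note also that $P_1=1+(\mathbb Z\setminus P_1)$. Let $\mathcal F$ consist of the $3k$ sets
$$P_1,\dots,P_{k+1},\qquad B_1,\dots,B_k,\qquad D_2,\dots,D_k$$
and their complements. By (1) and De Morgan's laws, Lemma 1 applies. With $X=P_{k+1}$ and $c=k+1$, it gives a 1AFA with at most $6k$ states that accepts $a^n$ exactly when $2^{k+1}$ divides $n$.

*Intuition.* The pulses $P_i$ toggle the bit $B_i$, and every second pulse is passed on as $P_{i+1}$. The bit is present only at every other time step. This leaves exactly the time needed for one AND followed by one OR.

### The two-way lower bound

**Lemma 2.** Suppose an $s$-state 2NFA accepts $a^m$, where $m\ge s$. If $L>0$ is divisible by each of $1,\dots,s$, then it accepts $a^{m+L}$.

*Proof.* Cut an accepting computation at its visits to the endmarkers, which occupy cells $0$ and $m+1$. A piece that does not join opposite endmarkers can be copied unchanged on the longer tape.

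In a piece crossing from left to right, consider the states on first arrival at cells $1,\dots,s+1$. Two of them coincide. The moves between these two arrivals read only $a$'s, restore the state, and advance the head by some $d\in\{1,\dots,s\}$. Inserting $L/d$ further copies of these moves gives a crossing of $a^{m+L}$ with the same first and last states. Crossings from right to left are symmetric. The pieces join into an accepting computation on $a^{m+L}$. ∎

Take $m=2^{k+1}$ and $L=\operatorname{lcm}(1,\dots,m-1)$. Then $L$ is an odd multiple of $2^k$, so $a^m$ is a yes-instance and $a^{m+L}$ is a no-instance. By Lemma 2, a 2NFA solving $\mathrm{EvenOdd}(k)$ has at least $2^{k+1}$ states. A deterministic cycle of that length solves the problem.

### The converse

In a unary $s$-state 1AFA, let $S_j$ be the set of states from which $a^j$ is accepted. Then $S_{j+1}$ is a function of $S_j$, so a 1DFA with $2^s$ states can keep track of $S_j$, as in [6]. It accepts when $S_j$ contains the initial state. In particular, a 1AFA solving $\mathrm{EvenOdd}(k)$ needs at least $k+1$ states. This proves (A). ∎

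## 3. Proofs of (B), (C) and (D)

### Proof of (B)

The alphabet is $\{-1,0,1\}$. A *block* is a word $xy0^n$ with $x\in\{0,1\}^n$ and $y\in\{-1,0,1\}^n$. Call it *positive* if the products $x_jy_j$ are all $\ge0$ and not all zero. Call it *negative* if they are all $\le0$ and not all zero.

Let $r=\lceil en\ln(1/\varepsilon)\rceil$. The yes-instances are the concatenations of $r$ positive blocks. The no-instances are the concatenations of $r$ negative blocks.

*The Las Vegas automaton.* The states are *idle* (initial), timer states $t_1,\dots,t_n$, and absorbing states *accept* and *reject*. Ending in a non-absorbing state means "don't know".

- From *idle*, on the letter $1$, go to $t_1$ with probability $1/n$. In all other cases stay idle.
- From $t_j$ with $j<n$, go to $t_{j+1}$ on every letter.
- From $t_n$, go to *accept* on $1$, to *reject* on $-1$, and to *idle* on $0$.

A timer thus inspects the letter $n$ places after the $1$ that started it. One started at $x_j$ inspects $y_j$, and one started within $y$ inspects a padding zero. So if the automaton enters a positive or negative block idle, it leaves the block idle or with the correct answer.

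Fix $j$ with $x_jy_j\ne0$. The first timer in the block starts at $x_j$ with probability at least $\frac1n(1-\frac1n)^{n-1}\ge\frac1{en}$, and it then produces an answer. Hence the probability of "don't know" after $r$ blocks is at most $e^{-r/(en)}\le\varepsilon$.

*The lower bound.* Suppose a 1DFA with fewer than $\binom n{\lfloor n/2\rfloor}$ states solves the problem. We show by induction on $i\le r$ that some word of $i$ positive blocks and some word of $i$ negative blocks lead to the same state. This is trivial for $i=0$ and is a contradiction for $i=r$.

Let $q$ be the common state at a stage $i<r$. By the pigeonhole principle, two distinct words $x,x'\in\{0,1\}^n$, each with $\lfloor n/2\rfloor$ ones, lead from $q$ to the same state. Put $y=x-x'$, coordinatewise. Each of $x,x'$ has a one where the other has a zero, so $xy0^n$ is positive and $x'y0^n$ is negative. These two blocks lead from $q$ to the same state, which completes the induction. All transitions used here are defined, since each occurs on a prefix of a yes-instance.

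*The converse.* Regard the positive-probability transitions of an $s$-state Las Vegas automaton as those of an NFA. This NFA accepts every yes-instance and no no-instance. The subset construction gives a 1DFA with at most $2^s$ states. ∎

### Proof of (C)

The 1PFA stays in its accepting initial state with probability $p$ at each step, and otherwise falls into a rejecting sink. It accepts $a^j$ with probability $p^j$, so it solves $\mathrm{UP}(p)$ with error $\varepsilon$. A deterministic chain of $A_p+1$ accepting states also solves the problem.

Any 2NFA or 2AFA solving $\mathrm{UP}(p)$ accepts a *finite* language containing $a^{A_p}$. For a 2NFA with at most $A_p$ states, this contradicts Lemma 2, in which $L$ may be arbitrarily large.

Finally, fix $s$. Up to renaming of states, there are finitely many unary 2AFAs with at most $s$ states. Those with finite languages therefore accept no word longer than some $M(s)$. Since $A_p\to\infty$ as $p\to1$, we eventually have $A_p>M(s)$, and then more than $s$ states are needed. ∎

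### Proof of (D)

The states are $0,1,2$. State $0$ is initial and is the only accepting state.

- The letter $a$ sends $0$ to $0$ or $2$, with probability $1/2$ each. It fixes $1$ and $2$.
- The letter $b$ sends $i$ to $\max(i-1,0)$.

Let the yes-instances be the words accepted with probability at least $1-\varepsilon$, and the no-instances those accepted with probability at most $\varepsilon$. By definition, the automaton solves this problem with error $\varepsilon$.

The word $a^mb$ sends $1$ to $0$. It sends $0$ to $0$ with probability $2^{-m}$, and to $1$ otherwise. For a distribution on $\{0,1\}$, it therefore changes the probability $z$ of state $0$ to $1-(1-2^{-m})z$. Writing $\alpha=2^{-m}$ and $\beta=2^{-n}$, we see that $a^mba^nb$ acts as the contraction
$$z\longmapsto\beta+(1-\alpha)(1-\beta)z .$$
As $t\to\infty$, the acceptance probability of $(a^mba^nb)^t$ tends to its fixed point
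$$F(m,n)=\frac{\beta}{\alpha+\beta-\alpha\beta}.$$
For fixed $m$ and $n\to\infty$, we have $F(m,n)\to0$ and $F(n,m)\to1$.

Now take any 1DFA. There are finitely many partial maps on its states. So for some $m$ there are infinitely many $n$ such that $a^m$ and $a^n$ induce the same map. For each such $n$ and every $t$, the 1DFA gives the same answer on
$$(a^mba^nb)^t\qquad\text{and}\qquad(a^nba^mb)^t .$$
Choose first $n$ and then $t$ large. The first word is then a no-instance and the second is a yes-instance, so the 1DFA does not solve the problem. ∎

## 4. Remarks

**Other classical models.** Part (D) says that no regular language separates the yes-instances from the no-instances. As in [1], this rules out 2NFAs and 2AFAs, which accept only regular languages [15]. It also rules out two-way Las Vegas automata, whose positive-probability transitions would form a 2NFA solving the problem.

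**A correction.** Corollary 3.4 of [1] states that an $s$-state one-way Las Vegas automaton for a promise problem can be replaced by a 1DFA with at most $1+3^{(s-1)/3}$ states. Part (B) with $n=7$ refutes this: there $s=10$, and at least $35>28$ states are needed.

The proof in [1] applies a theorem about self-verifying automata, but the automaton need only be self-verifying on the promised inputs. The conclusion of [1] that the gap is exponential is unaffected. By (B), the worst-case cost lies between $\Omega(2^s/\sqrt s)$ and $2^s$.

**Part (D) is optimal.** One letter does not suffice: every unary promise problem solved by a bounded-error 1PFA is solved by a 1DFA [2].

Two states do not suffice either. In a two-state 1PFA, each letter acts on the probability $z$ of the first state by an affine self-map of $[0,1]$. This map is $z\mapsto z$, or $z\mapsto1-z$, or a contraction. Let $\lambda<1$ bound the finitely many contraction ratios. A 1DFA can follow $z$, rounding to the nearest multiple of $1/K$ after each letter. The first two maps need no rounding, so by induction the error never exceeds $1/(2K(1-\lambda))$. For large $K$ this is below $1/2-\varepsilon$, and the 1DFA distinguishes yes-instances from no-instances.
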